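# Superatomic Boolean algebras: the exact limit of rigidity

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every uncountable cardinal θ we determine, in ZFC, how large a superatomic Boolean algebra can be if each of its automorphisms moves fewer than θ atoms. For $\theta=\aleph_1$: if λ is the size of a superatomic algebra with $\beth_3$ atoms, then the size $\lambda^{\aleph_0}$ is attained, and no example is larger than all these cardinals.

## Annotated content

§1 An upper bound

[We bound the size in terms of superatomic algebras with a prescribed number of atoms.]

§2 Constructing the examples

[We turn a rigid system of labelled trees, called a frame, into an algebra whose automorphisms move few atoms.]

§3 Frames exist

[We build frames of the required sizes in ZFC.]

§4 The size of the bound

[We compare the bound with $\beth_4$ and with the number of branches of a tree.]

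## §0 Introduction

Call a superatomic Boolean algebra *θ-rigid* if each of its automorphisms moves fewer than θ atoms. Shelah [Sh704, 1.1] proved that for regular uncountable θ such an algebra has at most $\beth_3(2^{<\theta})$ elements. We find the optimal bound for every uncountable θ, with no hypothesis beyond ZFC. As in [Sh704], $sa^+(\mu)$ is the least cardinal above the sizes of all superatomic algebras with μ atoms.

**0.1 Theorem.** Assume

(a) θ is an uncountable cardinal;

(b) $\rho=2^{<\theta}$ if θ is regular, $\rho=2^\theta$ if θ is singular, and $\mu=2^{2^\rho}$.

Then:

1) Every θ-rigid superatomic Boolean algebra has at most $\lambda^{<\theta}$ elements for some λ with $\mu\le\lambda<sa^+(\mu)$.

2) For every such λ there is a θ-rigid superatomic Boolean algebra with exactly $\lambda^{<\theta}$ atoms and $\lambda^{<\theta}$ elements.

The main result is part 2). The examples of [Sh704, §§2–4] are conditional. They need an almost disjoint family of countable sets with a member inside every large set. Such families are available on all cardinals under extra hypotheses; see [BDS], [So]. Moreover, their building blocks are constructed for θ strong limit of cofinality ω, with a variant for $\aleph_1$ indicated. The closest ZFC result is [Sh641, §2]. For θ strong limit of cofinality ω it gives examples whose size is the number of branches of a tree with $2^\theta$ nodes, two exponentials below 0.1.

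Part 1) refines Shelah's argument, and its first three steps are essentially his. In [Sh704, 4.2] the bound $|B|<sa^+(\mu)$, without the exponent, is stated for regular θ with a reference to the proof of his Theorem 1.1. We do not see how that proof avoids the exponent. By 0.1, the statement is equivalent to the closure of $sa^+(\mu)$ under $\lambda\mapsto\lambda^{<\theta}$. We prove this closure when $0^\sharp$ does not exist, and leave it open in ZFC.

Two ideas in the construction come from [Sh704, §2]: placing an algebra with μ atoms above pairwise non-isomorphic blocks, and attaching sequences of atoms to points that cannot move. Sets of order type $\omega^2$ are familiar from [BDS], [So]. The link points of §2 serve the same purpose as Mrówka's gluing of almost disjoint sets [Mr].

**0.2 Notation.** The cardinals θ, ρ, μ are as in 0.1, and $\mathfrak c=2^{\aleph_0}$.

1) A *space* is a locally compact scattered Hausdorff space, and its *atoms* are its isolated points. By Stone duality we work with compact spaces in place of superatomic algebras. Rank means Cantor–Bendixson rank. We use the following standard facts.

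- The atoms are dense, and the compact open sets form a base.
- An infinite space $X$ has exactly $|X|$ compact open sets. So a space with ν atoms has at most $2^\nu$ points.
- Compact spaces are sequentially compact.

2) If $\mu\le\lambda<sa^+(\mu)$, then some compact space has μ atoms and λ points: pass to a subalgebra containing the atoms.

3) "Almost" means "up to a finite set". An *AD family* consists of countably infinite sets with pairwise finite intersections.

4) Let $r:U\to Y$ be a continuous map of spaces, and let $U\cup\{*\}$ be the one-point compactification. Then $U\cup_rY$ is the disjoint union of $U$ and $Y$, topologized as the closed subspace
$$\{(u,r(u)):u\in U\}\cup(\{*\}\times Y)$$
of $(U\cup\{*\})\times Y$. Its ring of compact open sets is generated by those of $U$ and the sets $V\cup r^{-1}[V]$ with $V\subseteq Y$ compact open. We extend $r$ by the identity on $Y$.

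**0.3 Fact.** Let $\theta^*$ be the least regular cardinal $\ge\theta$, and let $\lambda\ge\mu$. There are $\lambda_0\in[\mu,\lambda]$ and a regular $\kappa<\theta$ such that
$$\lambda_0^{<\kappa}=\lambda_0,\qquad \lambda_0^\kappa=\lambda^{<\theta}=\lambda^{<\theta^*}.$$
Moreover, if $\lambda_0^\kappa>\lambda_0$, then $\lambda_0>\mu$ and $\operatorname{cf}\lambda_0=\kappa$.

*Proof.* Let $\lambda_0\ge\mu$ be least with $\lambda_0^{<\theta^*}\ge\lambda$. The operation $\nu\mapsto\nu^{<\theta^*}$ is idempotent and fixes μ. So $\lambda_0^{<\theta^*}=\lambda^{<\theta^*}$, and either $\lambda_0=\mu$ or $\nu^{<\theta^*}<\lambda_0$ for all $\nu<\lambda_0$.

In the latter case, for infinite $\sigma<\theta^*$ the power $\lambda_0^\sigma$ is $\lambda_0$ if $\sigma<\operatorname{cf}\lambda_0$, and is $\lambda_0^{\operatorname{cf}\lambda_0}$ otherwise [J, Theorem 5.20]. Take $\kappa=\operatorname{cf}\lambda_0$ if $\lambda_0>\mu$ and $\operatorname{cf}\lambda_0<\theta^*$, and $\kappa=\omega$ otherwise. Then $\lambda_0^\kappa\le\lambda^{<\theta}\le\lambda^{<\theta^*}=\lambda_0^\kappa$. ∎

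## §1 An upper bound

**1.1 Theorem.** If $X$ is a θ-rigid compact space, then $|X|\le\lambda^{<\theta}$ for some $\lambda\in[\mu,sa^+(\mu))$.

*Proof.* The space $X$ is also $\theta^*$-rigid, and ρ is the same for θ and $\theta^*$. So by 0.3 we may assume that θ is regular.

Let $K$ be the closed set of points all of whose neighbourhoods have at least θ atoms. A compact open set missing $K$ has fewer than θ atoms, hence at most ρ points.

$\boxtimes_1$ If $V\subseteq X\setminus K$ is open, $S\subseteq V$, and $|S|\le\chi=\chi^{<\theta}$ with χ infinite, then $S$ lies in a relatively clopen subset of $V$ of size at most χ.

[Why? Work in $V$. For each $x$ fix a compact open $W_x\ni x$. If $a$ is a set of atoms and $x\in\overline a$, then $x\in\overline{a\cap W_x}$ and $|a\cap W_x|<\theta$. So $|a|\le\chi$ implies $|\overline a|\le\chi^{<\theta}\cdot\rho=\chi$.

For $i<\theta$ let $a_i$ consist of the atoms of the sets $W_x$ with $x\in S\cup\bigcup_{j<i}\overline{a_j}$. The set $\bigcup_{i<\theta}\overline{a_i}$ contains $S$ and has size at most χ. It is open by construction, and closed by the regularity of θ.]

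$\boxtimes_2$ If $V\subseteq X\setminus K$ is open and $|\overline V\setminus V|\le1$, then $|V|\le2^\rho$.

[Why? Suppose not. We choose pairwise disjoint relatively clopen sets $V_i\subseteq V$, for $i<(2^\rho)^+$, each with at most ρ points and at least θ atoms. At step $i$, use $\boxtimes_1$ to cover the earlier sets by a relatively clopen set of size at most $2^\rho$. Its complement in $V$ has more than ρ atoms. Apply $\boxtimes_1$ in this complement to θ of them.

There are at most $2^\rho$ homeomorphism types of spaces of size at most ρ, so two of the $V_i$ are homeomorphic. Exchanging them is a homeomorphism of $V$. It extends by the identity to $\overline V$, which is $V$ or its one-point compactification, and then to $X$. This contradicts θ-rigidity.]

$\boxtimes_3$ The space $K$ has at most μ atoms.

[Why? For each atom $q$ of $K$ choose a clopen $W_q\subseteq X$ with $W_q\cap K=\{q\}$. By $\boxtimes_2$, $|W_q|\le2^\rho$. If there are more than μ such $q$, there is a homeomorphism $g:W_q\to W_{q'}$ with $q\ne q'$. The clopen set $W=W_q\setminus W_{q'}$ contains $q$ and is disjoint from $g[W]$. Exchanging $W$ and $g[W]$ moves at least θ atoms.]

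Hence $\lambda=|K|+\mu<sa^+(\mu)$. Put $\chi=\lambda^{<\theta}$ and suppose $|X|>\chi$. The points with no neighbourhood of size at most χ form a nonempty closed subset of $K$. Choose a clopen $W$ containing exactly one of them, $q$.

Cover $(W\cap K)\setminus\{q\}$ by an open $O\subseteq W$ of size at most χ. By $\boxtimes_1$, the set $O\setminus K$ lies in a relatively clopen $C\subseteq W\setminus K$ of size at most χ. The open set $V=W\setminus(K\cup C)$ is closed in $W\setminus K$ and misses $O$, so $\overline V\setminus V\subseteq\{q\}$. By $\boxtimes_2$ we get $|W|\le\lambda+\chi+2^\rho=\chi$, a contradiction. ∎

## §2 Constructing the examples

The construction starts from the data in 2.1, whose existence is proved in §3. We first produce a labelled space with many points that can hardly be moved. We then express the labels topologically, and use these points as limits of sequences of atoms.

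**2.1 Definition.** 1) Our *trees* are rooted, and a node of limit height is determined by its predecessors. The intervals $(u,t]$ and the singleton of the root form a base for the topology. A *net* is a topological sum of trees, together with a graph on its nodes in which every node has finitely many neighbours.

2) A *frame* consists of the following data.

(a) A nonempty compact space $K$, a net $F$, and a continuous $r:F\to K$ that takes equal values at neighbours.

(b) For each $t\in F$ a *label* $\ell(t)$, which is the height $\operatorname{ht}(t)<\theta$ followed by three natural numbers.

(c) Each tree of $F$ either has its heights bounded below θ or is *long*. The latter means that θ is strongly inaccessible, the tree is a chain of length θ, and $r$ is constant on it. Distinct long trees with the same value of $r$ have different labels at unboundedly many heights.

(d) The nodes with one specified label form a set $N$ of one-node trees. For each $q\in K$ the set $N_q=N\cap r^{-1}(q)$ satisfies $|N_q|=|r^{-1}(q)|\ge2^\rho$.

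(e) A family $\mathcal C$, maximal among AD families of sets $c\subseteq N$ along which $r$ converges, and distinct nodes $v_c\in N$ $(c\in\mathcal C)$ with $r(v_c)=\lim r{\restriction}c$.

(f) Suppose $g$ is a homeomorphism of $F$ preserving labels and edges, π is a homeomorphism of $K$, and $r\circ g=\pi\circ r$. Suppose also that $g(v_c)=v_c$ whenever $g$ fixes $c$ pointwise. Then $g$ is the identity.

The next claim lets us change the limits of sequences.

**2.2 Claim.** Assume

(a) $X_0$ is a compact space, and $\mathcal A$ is an AD family of sets of atoms, each converging to a point of rank at least 2;

(b) $p_A$ is a non-isolated point for each $A\in\mathcal A$;

(c) each clopen set separates $p_A$ from $\lim A$ for only finitely many $A$.

For clopen $W$ put
$$W^*=\Big(W\cup\bigcup\{A:p_A\in W,\ \lim A\notin W\}\Big)\setminus\bigcup\{A:p_A\notin W,\ \lim A\in W\}.$$
Then the sets that differ from some $W^*$ by finitely many atoms are the clopen sets of a compact space $X$ on the same points. The spaces $X$ and $X_0$ have the same atoms and the same subspace of non-isolated points. In $X$, each $A$ converges to $p_A$.

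*Proof.* The set $W^*$ differs from $W$ only inside finitely many members of $\mathcal A$. It almost contains $A$ if $p_A\in W$, and is almost disjoint from $A$ otherwise. These properties determine $W^*$ up to finitely many atoms. So $W\mapsto W^*$ respects Boolean operations up to finitely many atoms, and the stated sets form an algebra.

Modulo finite sets of atoms, taking traces identifies this algebra with the clopen algebra of the derived space $X_0'$. Hence its ultrafilters correspond exactly to the points of $X_0$, and $X_0'$ keeps its topology. If the only non-isolated point of $W$ has rank 1, then $W\subseteq W^*$. So no new atoms appear. ∎

The second claim replaces the almost disjoint families assumed in [Sh704]. For each ordinal δ of cofinality ω under consideration, fix a cofinal $C_\delta\subseteq\delta$ of order type ω. Call a set $A$ of ordinals *sparse* if it has order type ω and $(x,x']$ meets $C_{\sup A}$ whenever $x<x'$ are in $A$. Every infinite set of ordinals has a sparse subset, and infinite subsets of sparse sets are sparse.

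**2.3 Claim.** Let $g$ be a one-to-one ordinal-valued function, without fixed points, on an uncountable set $D$ of ordinals. Then there is an infinite $E\subseteq D$ such that each sparse set contains both $x$ and $g(x)$ for only finitely many $x\in E$.

*Proof.* Shrink $D$ so that $D$ and $g[D]$ have order type $\omega_1$. Choose $x_i\in D$ for $i<\omega^2$ so that both $x_i$ and $y_i=g(x_i)$ increase with $i$.

Suppose $\sup_{i<j}x_i\ne\sup_{i<j}y_i$ for some limit $j<\omega^2$. Then let $E$ be a cofinal subset of $\{x_i:i<j\}$ of order type ω. This works because all infinite subsets of a sparse set have the same supremum.

Otherwise let $\delta_m$ be the common supremum for $j=\omega(m+1)$, and let $\delta=\sup_m\delta_m$. Choose $i_m\in[\omega m,\omega(m+1))$ with $x_{i_m}$ and $y_{i_m}$ above the finite set $C_\delta\cap\delta_m$. A sparse set containing infinitely many $x_{i_m}$ has supremum δ, so it contains none of the pairs $\{x_{i_m},y_{i_m}\}$. Take $E=\{x_{i_m}:m<\omega\}$. ∎

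**2.4 Lemma.** Given a frame, there is a θ-rigid compact space with $|F|$ atoms and $|F|$ points.

*Proof.*

### Stage A: a labelled space

Let $Y=F\times\omega_1$, with $\omega_1$ discrete. The point $(t,\xi)$ inherits its height and its value of $r$ from $t$, and has label $\ell(t)^\frown\xi$. A *row* is the product of a tree of $F$ with some $\{\xi\}$.

Put $H_y=\beth_{\operatorname{ht}(y)+2}$ if $y$ lies in a long row, and $H_y=\omega$ otherwise. Let $H=\{(y,s):y\in Y,\ s\in H_y\}$ be discrete, and let $Y^+=H\cup_{\rm pr}Y$, where $\operatorname{pr}(y,s)=y$. For $V\subseteq Y$ write $V^+=V\cup\operatorname{pr}^{-1}[V]$. Put $r(y,s)=r(y)$ and $\ell(y,s)=\ell(y)^\frown s$. We identify the values $s<\omega$ with the members of ${}^{<\omega}2$.

Let $\mathcal T$ consist of the following closed discrete subsets of $Y$:

(i) the countably infinite subsets of $\{t\}\times\omega_1$, for $t\in F$;

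(ii) the sets $\{t,t'\}\times\omega$, for neighbours $t,t'$;

(iii) the sets $T_{c,\xi}=(c\times\{\xi\})\cup(\{v_c\}\times\omega)$, for $c\in\mathcal C$ and $\xi<\omega_1$.

The map $r$ converges along each of them. Each has infinite intersection with at most $\mathfrak c$ others, so the graph of infinite intersections has components of size at most $\mathfrak c$. We can therefore choose $x_{T,k}\in{}^\omega2$, for $T\in\mathcal T$ and strictly increasing $k\in{}^\omega\omega$, such that
$$T\cap T'\text{ infinite and }x_{T,k}=x_{T',k'}\quad\Longrightarrow\quad(T,k)=(T',k').$$
Fix a one-to-one enumeration $\{y_n:n<\omega\}$ of each $T$, and put
$$E_{T,k}=\{(y_n,\ x_{T,k}{\restriction}k(n)):n<\omega\}.$$
These sets form an AD family of closed discrete sets of atoms of $Y^+$.

Obtain $Z$ from $Y^+$ by adding *link points* $e_{T,k}$, so that $E_{T,k}\cup\{e_{T,k}\}$ is a compact open convergent sequence. Extend $r$ by $r(e_{T,k})=\lim r{\restriction}T$, and let $\hat Z=Z\cup_rK$. The atoms of $\hat Z$ are the points of $H$.

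$\boxtimes_1$ Each point of $Z$ has a neighbourhood whose atoms have distinct labels, with entries bounded below θ.

[Why? Near a point of $Y$ use an initial segment of its row, on which the height is one-to-one. On $E_{T,k}$ the last entries are distinct. There are only countably many labels on $E_{T,k}$, which gives boundedness if $\operatorname{cf}\theta>\omega$. If $\operatorname{cf}\theta=\omega$, note that $\omega_1<\theta$ and that $T$ has at most two heights.]

### Stage B: its automorphisms

$\boxtimes_2$ Let π be a homeomorphism of $\hat Z$ preserving $K$ and the labels of atoms. Then:

(α) π preserves $Y$, the labels on $Y$, and the set of link points;

(β) π moves only finitely many points of $N\times\{0\}$;

(γ) each long row has a final segment $R^*$ such that π fixes $(y,s)$ for all $y\in R^*$ and $s\in H_y$.

We prove this in several steps.

$\otimes_1$ Clause (α) holds, and for each $y\in Y$ we have $\pi(y,s)=(\pi y,s)$ for almost all $s$.

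[Why? Each neighbourhood of $y$ contains $(y,s)$ for almost all $s$, whereas the second coordinates in $E_{T,k}$ form a chain in ${}^{<\omega}2$. So π preserves $Y$ and the set of link points.

Take a compact open $V\subseteq Y$ containing $\pi y$ on which ℓ is one-to-one. For almost all $s$ we have $\pi(y,s)=(y',s)$ with $y'\in V$ and $\ell(y')=\ell(y)$. Thus $y'$ does not depend on $s$, and $y'=\pi y$ by continuity.]

$\otimes_2$ For $T\in\mathcal T$, the set $\pi[T]$ is almost equal to a member of $\mathcal T$. If π fixes infinitely many points of $T$, then it fixes almost all of them.

[Why? Choose $k$ so that $\pi(y_n,s)=(\pi y_n,s)$ for all $s\in{}^{k(n)}2$ and all $n$. Let $\pi(e_{T,k})=e_{T',k'}$. Then $\pi[E_{T,k}]$ is almost equal to $E_{T',k'}$. The first coordinates show that $\pi[T]$ is almost equal to $T'$, and the second show that $x_{T,k}=x_{T',k'}$.

If infinitely many $y_n$ are fixed, then $T\cap T'$ is infinite, so $(T,k)=(T',k')$. Labels are one-to-one on $E_{T,k}$, so almost all its points are fixed. Hence almost all $y_n$ are fixed.]

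$\otimes_3$ There is a homeomorphism $g$ of $F$, preserving labels and edges, such that $r\circ g=\pi\circ r$ and, for each $t$, $\pi(t,\xi)=(g(t),\xi)$ for almost all ξ.

[Why? The coordinate ξ is preserved, and only the sets of type (i) have ξ one-to-one outside a finite set. By $\otimes_2$, each countably infinite subset of $\{t\}\times\omega_1$ is therefore mapped almost into a single set $\{t'\}\times\omega_1$. So the same is true of $\{t\}\times\omega_1$ itself. This defines $g$, and $\pi^{-1}$ defines its inverse.

Applying $\otimes_2$ to type (ii) shows that $g$ preserves edges. Since $\{t\}\times\omega$ converges to $r(t)$, we have $r\circ g=\pi\circ r$.

For continuity, let $t$ have limit height. For $u<t$ let $u'$ be the predecessor of $g(t)$ at height $\operatorname{ht}(u)$. Since π is continuous and preserves heights, for almost all ξ there is $t_\xi<t$ such that $\pi(u,\xi)=(u',\xi)$ whenever $t_\xi<u<t$.

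Some $t^*<t$ lies above infinitely many $t_\xi$. Indeed, use the pigeonhole principle if $\operatorname{ht}(t)$ has cofinality ω, and otherwise bound countably many $t_\xi$. So $g(u)=u'$ for $t^*<u<t$, and $g$ is continuous at $t$. The same argument applies to $g^{-1}$.]

Suppose $g$ fixes $c\in\mathcal C$ pointwise. As $c$ is countable, π fixes $c\times\{\xi\}$ pointwise for some ξ. Then $\otimes_2$ for $T_{c,\xi}$ gives $g(v_c)=v_c$. By 2.1(f), $g$ is the identity. Since $r$ maps $F$ onto $K$, π is the identity on $K$.

For (β), note that π now fixes almost all of $\{v_c\}\times\omega$. By $\otimes_2$ it fixes almost all of $c\times\{0\}$, for every $c\in\mathcal C$. But every infinite subset of $N$ has infinite intersection with some $c$, by sequential compactness of $K$ and maximality of $\mathcal C$.

For (γ), let $R$ be a long row. It is countably compact, so $\pi[R]$ meets only finitely many rows. An unbounded clopen subset of θ contains a final segment, so π maps a final segment of $R$ into one row $R'$. This row is long, and has the same labels as $R$ on a final segment.

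The value of $r$ on a long row is the unique point of $K$ in the closure of each of its final segments. As π fixes $K$, the rows $R$ and $R'$ have the same value of $r$. By 2.1(c), $R'=R$. So π fixes a final segment $R^*$ pointwise.

By $\boxtimes_1$, each point of $R^*$ has a neighbourhood whose atoms are fixed. Every infinite subset of $\operatorname{pr}^{-1}[R^*]$ accumulates at a point of $R^*$. So only finitely many points of $\operatorname{pr}^{-1}[R^*]$ move, and shortening $R^*$ gives (γ). This proves $\boxtimes_2$.

### Stage C: making the labels topological

Well-order the finite sequences of ordinals below θ, comparing first their largest entries, then their lengths, then lexicographically. Let $\alpha(a)$ be the position of $a$. If the entries of $a$ are below an infinite γ, then $|\alpha(a)|\le|\gamma|$.

For $z\in H$ let $L_z$ be a copy of the topological sum of the tree ${}^{\le\omega}2$ and the ordinal space $\omega^{2+\alpha(\ell(z))}$. Let $U$ be the sum of the $L_z$, let φ send $L_z$ to $z$, and put
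$$X_0=U\cup_\varphi\hat Z.$$
Then $L_z\cup\{z\}$ is the one-point compactification of $L_z$, and $z$ has rank $2+\alpha(\ell(z))$. By $\boxtimes_1$, each compact open subset of $X_0\setminus K$ has fewer than θ atoms. Also $X_0$ has $|F|$ atoms and $|F|$ points.

An atom $x\in L_{(y,s)}$ is said to lie *over* $y$, and we write $s(x)=s$. Let $f(x)$ be the length of $x$ if $x$ is a finite sequence, and its finite part if $x$ is an ordinal. Thus $f$ is unbounded on the atoms of every neighbourhood of a point of rank 1.

We single out two kinds of *slots*.

- The *outer slots* are the points $p\in N\times\{0\}$. For these put $O_p=\varphi^{-1}[\{p\}^+]$.
- The *inner slots* are the points $p=(y,s)\in H$ with $s\ge\omega$. For these put $O_p=\varphi^{-1}(p)$.

The sets $O_p$ are compact, open and pairwise disjoint.

If $\operatorname{cf}\theta=\omega$, fix increasing infinite cardinals $\theta_m$ with supremum θ. For $x\in\varphi^{-1}[\{y\}^+]$ let $h(x)$ be the least $m$ with $\operatorname{ht}(y)\le\theta_m$. The function $h$ is locally constant on $\varphi^{-1}[Y^+]$. It is bounded on the atoms of each compact subset of $X_0\setminus K$. Call a pair of distinct atoms *close* if it can be written $\{x,x'\}$ with
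$$h(x)\le h(x')\le h(x)+f(x).$$

### Stage D: attaching sequences

Identify the atoms of $X_0$ with ordinals. Call a countably infinite set $A$ of atoms *admissible* if:

(A1) $A$ is sparse;

(A2) either $A$ converges to a point of $K$, or its members lie over distinct points of one long row and their heights have order type ω;

(A3) if $\operatorname{cf}\theta=\omega$, then $h$ is constant on $A$ or $A$ contains no close pair.

In the second alternative of (A2), $A$ converges to the point of the row at the supremum of these heights.

Infinite subsets of admissible sets are admissible. Every infinite set of atoms has an infinite subset satisfying (A1) and (A3): for (A3), make $h$ constant or increase it fast enough. In particular, by sequential compactness, every infinite set of atoms that is closed discrete in $X_0\setminus K$ has an admissible subset.

Let $\mathcal A$ be maximal among AD families of admissible sets.

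$\boxtimes_3$ There are distinct slots $p_A$ $(A\in\mathcal A)$ such that $p_A\in N_q\times\{0\}$ if $\lim A=q\in K$, and $p_A$ is an inner slot $(y,s)$ if $\lim A=y\in Y$.

[Why? By 2.1(d), at most $|N_q|$ atoms $x$ have $r(\varphi(x))=q$. So there is a one-to-one map $j$ from the atoms into $N$ with $r\circ j=r\circ\varphi$. If $\lim A=q$, then $j[A]$ has infinite intersection with some $c\in\mathcal C$, and $v_c\in N_q$. Each $c$ has infinite intersection with at most $\mathfrak c$ of the sets $j[A]$. So at most $|N_q|$ members of $\mathcal A$ converge to $q$.

If $y$ has limit height δ in a long row, at most $\beth_\delta$ atoms lie over its predecessors. So at most $\beth_{\delta+1}$ members of $\mathcal A$ converge to $y$, and there are $\beth_{\delta+2}$ inner slots $(y,s)$.]

Condition 2.2(c) need only be checked on generators of the clopen algebra.

- A compact open subset of $U$, or a set $\varphi^{-1}[E_{T,k}\cup\{e_{T,k}\}]$, contains no slot and no $\lim A$.
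- A set $\varphi^{-1}(z)$ with $z\in H$ contains at most one slot and no $\lim A$.
- For compact open $V\subseteq Y$, the set $\varphi^{-1}[V^+]$ misses $K$ and contains finitely many outer slots. It contains an inner slot $(y,s)$ exactly when it contains $y$.
- The preimage under $r\circ\varphi$ of a clopen subset of $K$ never separates $p_A$ from $\lim A$.

Let $X$ be the space given by 2.2. Note that $O_{p_A}^*=O_{p_A}\cup A$.

### Stage E: rigidity

Each $A\in\mathcal A$ meets each $L_z$ in a finite set. So $L_z$ is still open in $X$, and $L_z\cup\{z\}$ keeps its topology. This gives topological descriptions of $\hat Z$ and $K$ inside $X$.

- The set $\hat Z$ consists of the points each of whose neighbourhoods contains a countable set with uncountable closure. The copies of ${}^{\le\omega}2$ give this property to the points of $\hat Z$, and no point of $U$ has it.
- The set $K$ consists of the points each of whose neighbourhoods has at least θ atoms. Here we use that $W^*$ and $W$ differ by a countable set, and that $|N_q|\ge\theta$.

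Ranks are the same in $X$ and $X_0$, and the rank of $z\in H$ determines its label.

Let π be a homeomorphism of $X$. By these remarks, $\boxtimes_2$ applies to $\pi{\restriction}\hat Z$. Let $D$ be the set of atoms moved by π, and assume toward a contradiction that $|D|\ge\theta$. Let $D^*$ be the union of the finitely many $A\in\mathcal A$ such that $p_A$ is an outer slot moved by π.

$\boxtimes_4$ No admissible set $E$ satisfies all of the following:

(1) $\pi(p_A)=p_A$ whenever $A\in\mathcal A$ and $A\cap E$ is infinite;

(2) $\pi[E]$ meets each $O_p$ in a finite set;

(3) each $A\in\mathcal A$ contains both $x$ and $\pi x$ for only finitely many $x\in E$.

[Why? By maximality some $A\cap E$ is infinite. It converges to $p_A$ in $X$, and by (1) so does its image. So the image is almost contained in $O_{p_A}\cup A$, contradicting (2) and (3).]

Clause (1) holds whenever $E$ misses $D^*$ and is closed discrete in $X_0\setminus K$. We obtain a set contradicting $\boxtimes_4$ in each of three cases.

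**Case 1: some uncountable $D_1\subseteq D$ is closed discrete in $X_0\setminus K$.**

For each slot $p$, the set $\pi^{-1}[O_p^*]$ is clopen in $X$ and misses $K$. It differs by a countable set from a compact open subset of $X_0\setminus K$, so it meets $D_1$ in a countable set.

Shrink $D_1$, keeping it uncountable, so that it misses $D^*$ and $\pi[D_1]$ meets each $O_p$ at most once. Apply 2.3 to $\pi{\restriction}D_1$, and take an admissible subset of the resulting set. This contradicts $\boxtimes_4$.

From now on assume that Case 1 fails. By $\boxtimes_1$, atoms chosen from distinct sets $L_z$ with the same label form a closed discrete subset of $X_0\setminus K$. So $D$ meets only countably many $L_z$ with any given label. Consequently:

$\otimes_4$ For each infinite $\gamma<\theta$, at most $|\gamma|$ points of $D$ lie in sets $L_z$ whose labels have all entries below γ.

**Case 2: $\operatorname{cf}\theta>\omega$.**

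Suppose $D$ has points over uncountably many rows. Choose uncountably many of them over distinct rows, either all with the same $s(x)<\omega$ or all with $s(x)\ge\omega$. Every point of $X_0\setminus K$ has a neighbourhood containing at most one of them, so we are in Case 1.

Thus $D$ lies over countably many rows, and at least θ of its points lie over a single row $R$. By $\otimes_4$, $R$ is long, so θ is inaccessible. Take $R^*$ as in $\boxtimes_2(\gamma)$.

Fewer than θ atoms lie over any bounded part of $R$, or in any $O_p$. So there is an uncountable $D_1\subseteq D$, lying over distinct points of $R^*$, such that $\pi[D_1]$ meets each $O_p$ at most once. Apply 2.3 to $\pi{\restriction}D_1$, and take an admissible subset $E$ of the resulting set.

If $A\cap E$ is infinite, then $\lim A=\lim E\in R^*$ in $X_0$, so $p_A$ is a fixed inner slot. This contradicts $\boxtimes_4$.

**Case 3: $\operatorname{cf}\theta=\omega$.**

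There are no long rows. Let $X^\circ$ be $\varphi^{-1}[Y^+]$ with the outer slots removed. It is π-invariant by $\boxtimes_2(\alpha)$ and 2.1(d). Every compact open subset $W$ of $X_0$ contained in $X^\circ$ has $W^*=W$. So $X^\circ$ is open in both spaces, and has the same topology in both.

$\otimes_5$ For each $m$ there is $x\in D\setminus D^*$ such that $\{x,\pi x\}$ is close and $h(x),h(\pi x)\ge m$.

[Why? By $\otimes_4$, fewer than θ points of $D$ have $h<m$. Also $\pi[D]=D$. So for some $a,b\ge m$ the set
$$O=\{x\in X^\circ:h(x)=a,\ h(\pi x)=b\}$$
contains uncountably many points of $D$. If $a=b$, any of them outside $D^*$ works. Assume $a\ne b$, so that all atoms in $O$ belong to $D$. Note that $O$ is clopen in $X^\circ$.

Suppose $O$ consists of atoms. Then it is closed discrete in $X^\circ$, and meets each $L_z$ in a finite set. Choose uncountably many of its points in distinct sets $L_z$, all with the same $s(x)$. Each link point and each outer slot has a neighbourhood in $X_0$ containing at most one of them. So they form a closed discrete subset of $X_0\setminus K$, and we are in Case 1.

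Therefore $O$ contains a point of rank 1, and with it an infinite compact open subset $W$ of some $L_z$. The set $W\cap D^*$ is finite, and $f$ is unbounded on the atoms of both $W$ and $\pi[W]$. Choose an atom $x\in W\setminus D^*$ with $f(x)\ge b$ if $a<b$, and with $f(\pi x)\ge a$ if $b<a$.]

Choose such an atom $x_m$ for each $m$. Since $h(x_m)$ and $h(\pi x_m)$ tend to infinity, the $x_m$ form an infinite closed discrete subset of $X_0\setminus K$, and their images meet each $O_p$ in a finite set. By (A3), a member of $\mathcal A$ containing infinitely many $x_m$ contains no close pair. So any admissible subset of $\{x_m:m<\omega\}$ contradicts $\boxtimes_4$.

Hence $|D|<\theta$, and $X$ is θ-rigid. ∎

## §3 Frames exist

Call a net *connected* if no nonempty proper clopen subset is closed under taking neighbours.

**3.1 Claim.** There is a connected net $P$ of size ρ such that either each of its trees has heights bounded below θ, or θ is strongly inaccessible and $P$ is a chain of length θ.

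*Proof.* Joining every node to its immediate successors makes the chain θ, and each tree ${}^{\le\sigma}2$, connected. This follows by induction on height. It settles the cases where θ is strongly inaccessible or $\theta=\sigma^+$.

In the remaining cases θ is a limit cardinal and $\kappa=\operatorname{cf}\theta\le2^\sigma$ for some infinite $\sigma<\theta$. Take cardinals $\theta_i<\theta$ $(i<\kappa)$ cofinal in θ. Join the roots of the connected nets ${}^{\le\theta_i}2$ to distinct nodes of ${}^{\le\sigma}2$. This gives a connected net $Q$ of size $2^{<\theta}$, which suffices if θ is regular.

If θ is singular, start with the tree ${}^{\le\kappa}Q$ without edges. For each node $t$ of height below κ, add a copy $Q_t$ of the net $Q$. Join $t$ to one node of $Q_t$, and for each $u\in Q$ join the copy of $u$ in $Q_t$ to $t^\frown u$. By induction on height the result is connected. Its size is $(2^{<\theta})^\kappa=2^\theta$. ∎

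**3.2 Lemma.** If $\mu\le\lambda<sa^+(\mu)$, then there is a frame with $|F|=\lambda^{<\theta}$.

*Proof.* Take $\lambda_0,\kappa$ from 0.3, and put $\nu=\lambda_0^\kappa=\lambda^{<\theta}$. Let $K_0$ be a compact space with μ atoms and $\lambda_0$ points. Let $K=(\kappa\times K_0)\cup\{\infty\}$ be the one-point compactification of the sum of κ copies of $K_0$. It has μ atoms.

Take $P$ from 3.1. The components of its graph are countable. So there is a map $\operatorname{col}:P\to\omega$ that is one-to-one on each component and takes the value 0 at exactly one node $o$.

Choose $\Gamma\subseteq{}^P2$ of size $2^\rho$. If $P$ is a chain of length θ, make its members differ pairwise at unboundedly many heights, by repeating each of θ bits unboundedly often. For $q\in K$ choose $\Gamma_q\subseteq\Gamma$ of size $2^\rho$, so that distinct atoms of $K$ receive distinct sets. This is possible because $\mu=2^{2^\rho}$.

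The net $F$ has three parts.

(i) For each $q\in K$ and $\eta\in\Gamma_q$, a copy $P_{q,\eta}$ of the net $P$. On it $r$ is constantly $q$, and the copy of $t$ has label $(\operatorname{ht}(t),0,\operatorname{col}(t),\eta(t))$.

(ii) The tree $S={}^{\le\kappa}\lambda_0$, with labels $(\operatorname{ht}(t),1,0,0)$. Let $r$ map level $i+1$ one-to-one into $\{i\}\times K_0$, which is possible as $\lambda_0^{<\kappa}=\lambda_0$. Let $r$ send all other nodes to ∞. This map is continuous.

(iii) A set $N=\bigcup_{\alpha<\omega_1}N^\alpha$ of one-node trees, with label $(0,2,0,0)$, defined as follows.

For each node $t$ that is a copy of $o$ or has height κ in $S$, put a new node $v_t$ in $N^0$. Join it to $t$, and set $r(v_t)=r(t)$.

Given $N^\alpha$, extend $\bigcup_{\beta<\alpha}\mathcal C^\beta$ to a maximal AD family $\mathcal C^\alpha$ of subsets of $N^\alpha$ along which $r$ converges. Form $N^{\alpha+1}$ by adding a node $v_c$ with $r(v_c)=\lim r{\restriction}c$ for each new $c\in\mathcal C^\alpha$. Take unions at limit stages, and let $\mathcal C=\bigcup_\alpha\mathcal C^\alpha$.

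Since $|N^0|=\nu=\nu^{\aleph_0}$, we have $|F|=\nu$. Clauses (a)–(c) of 2.1 hold by construction. Clause (e) holds because each countable subset of $N$ lies in some $N^\alpha$.

For (d), we have $|N_q|\ge2^\rho$ for every $q$, and $|N_\infty|=\nu$. Part (i) contributes $2^\rho$ nodes to each fibre of $r$. The tree $S$ contributes at most one node to each fibre other than that of ∞. So $|N_q|=|r^{-1}(q)|$.

It remains to check (f). Let $g$ and π be as there. The labels show that $g$ preserves the three parts. By connectedness, $g$ maps each $P_{q,\eta}$ into a single $P_{q',\eta'}$, and necessarily $q'=\pi(q)$. Consider the fixed points of the induced map $P\to P$.

- They include $o$.
- They form a clopen set, since the map is continuous and preserves heights.
- They are closed under neighbours, since the map preserves edges and colours.

So the induced map is the identity, and the labels give $\eta'=\eta$.

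Thus $\Gamma_q\subseteq\Gamma_{\pi(q)}$, and equality follows by considering $g^{-1}$. Hence π fixes every atom of $K$, and so is the identity. It follows that $g$ is the identity on part (i).

Since $r$ is one-to-one on the successor nodes of $S$, the map $g$ fixes them. It fixes the root by its label, and the limit nodes by continuity. It fixes each $v_t\in N^0$, which is the only neighbour of $t$ in $N$. Finally, the hypothesis on the nodes $v_c$ shows by induction that $g$ fixes every $N^\alpha$ pointwise. ∎

*Proof of 0.1.* Part 1) is 1.1. Part 2) follows from 3.2 and 2.4. ∎

## §4 The size of the bound

Let $\operatorname{Ded}^+(\mu)$ be the least χ such that no tree with at most μ nodes has at least χ branches. Equivalently, no linear order of size χ has a dense subset of size at most μ [Ba].

We have $\operatorname{Ded}^+(\mu)\le sa^+(\mu)$. Indeed, the initial segments of the branches of such a tree form a tree with at most μ isolated points, and we may take its one-point compactification.

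**4.1 Conclusion.** 1) There is a θ-rigid superatomic Boolean algebra with more than μ atoms. In particular, ZFC gives an $\aleph_1$-rigid one with more than $\beth_3$ atoms.

2) If some tree with μ nodes has $2^\mu$ branches, for example if $2^{<\mu}=\mu$, then the largest size of a θ-rigid superatomic algebra is $2^\mu$.

3) It is independent of ZFC whether there is an $\aleph_1$-rigid superatomic algebra of size $\beth_4$.

*Proof.* For 1), apply 0.1 using the tree ${}^{<\sigma}2$, where σ is least with $2^\sigma>\mu$. Part 2) is immediate from 0.1.

For 3), GCH gives such an algebra by 2). For the other direction we quote the following case of [Sh704, 4.4]. Over a model of GCH, force with the product that adds $\aleph_4$ Cohen subsets of $\aleph_2$ and $\aleph_{\omega_4}$ Cohen subsets of $\aleph_3$. Then every superatomic algebra with $\aleph_4$ atoms has at most $\aleph_{\omega_4}$ elements.

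In this model $\beth_3=\aleph_4$ and $2^{\aleph_3}=\aleph_{\omega_4}<\beth_4$. By 0.1, every $\aleph_1$-rigid superatomic algebra there has size at most $(2^{\aleph_3})^{\aleph_0}<\beth_4$. ∎

**4.2 Claim.** Assume that $0^\sharp$ does not exist. Then $\mu\le\lambda<sa^+(\mu)$ implies $\lambda^{<\theta}<sa^+(\mu)$. Hence there is a θ-rigid superatomic algebra with at least χ elements if and only if $\chi<sa^+(\mu)$.

*Proof.* Take $\lambda_0,\kappa$ from 0.3. We may assume $\lambda_0^\kappa>\lambda_0$, so that $\mu<\lambda_0\le2^\mu$ and $\operatorname{cf}\lambda_0=\kappa$.

By Jensen's covering theorem, every uncountable set of ordinals lies in a constructible set of the same size. So for uncountable $\sigma\le\chi$, the family $[\chi]^\sigma$ has a cofinal subfamily of size at most $\chi^+$. Hence so does $[\chi^+]^\sigma$. In particular $\lambda_0^\kappa=\lambda_0^+$.

For $\mu\le\chi<\lambda_0$, let $\sigma\le\mu$ be least with $2^\sigma>\chi^+$. The tree ${}^{<\sigma}2$ has at most $\chi^+$ nodes. By covering, some set of σ nodes contains more than $\chi^+$ of its branches. Thus $\chi^+<\operatorname{Ded}^+(\mu)$.

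We finish with Kunen's ultraproduct argument (see [CKS]). Take increasing cardinals $\chi_i\ge\mu$ $(i<\kappa)$ cofinal in $\lambda_0$, and linear orders of sizes $\chi_i^+$ with dense subsets of size at most μ. Their ultraproduct by a uniform ultrafilter on κ has a dense subset of size at most $\mu^\kappa=\mu$. By diagonalization it has more than $\lambda_0$ points. So $\lambda^{<\theta}=\lambda_0^+<\operatorname{Ded}^+(\mu)\le sa^+(\mu)$. ∎

**4.3 Question.** Is the conclusion of 4.2 a theorem of ZFC? By 0.1, this is now a question about the sizes of superatomic algebras with μ atoms, with no reference to automorphisms.
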